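\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ch}{\widehat{\mathcal{C}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

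\begin{document}
\title[Kaplansky's fifth conjecture in bounded degree]
{Kaplansky's fifth conjecture for cosemisimple Hopf algebras of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cosemisimple Hopf algebra in characteristic zero, finite
dimensional or not, is involutory if its simple comodules have bounded
dimension. It follows that Kaplansky's fifth conjecture holds for every
semisimple Hopf algebra whose simple modules have dimension at most $n$, as
soon as the characteristic exceeds a bound depending on $n$ alone. The proofs
rest on an analogue for cosemisimple Hopf algebras, valid in all
characteristics, of the Isaacs--Passman theorem on groups with
representations of bounded degree.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

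One of the oldest questions about the antipode $S$ of a Hopf algebra $H$ is
whether semisimplicity of $H$ forces
\begin{equation}\label{inv}
S^2=\id_H .
\end{equation}
This is the fifth of Kaplansky's conjectures \cite{kap}. Larson and Radford
\cite{lr1,lr2} proved it in characteristic zero. In characteristic $p$,
Etingof and Gelaki \cite{eg} proved it for Hopf algebras that are both
semisimple and cosemisimple. They also proved it for all semisimple Hopf
algebras of dimension $m>2$ when $p>m^{\varphi(m)/2}$; a larger bound was
obtained by Sommerh\"auser \cite{som}. In all these results $p$ does not
divide $\dim H$. In positive characteristic the conjecture is still open.

Stated for cosemisimple Hopf algebras, the question makes sense in infinite
dimension. Beattie, Bulacu and Torrecillas \cite{bbt} extended Radford's $S^4$
formula to co-Frobenius Hopf algebras and characterized (\ref{inv}) by means
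of integrals. However, cosemisimplicity alone no longer implies (\ref{inv}).
The antipode of $k[SL_q(2)]$ has infinite order for generic $q$, and Bichon
\cite{bic} constructed cosemisimple Hopf algebras with antipode of arbitrary
even order. On the positive side, Krajczok and So{\l}tan \cite{ks} showed that
a compact quantum group whose irreducible representations have bounded
dimension is of Kac type. Their proof uses the positivity of the operators
implementing $S^2$, which is not available for a general Hopf algebra.

Call the supremum of the dimensions of the simple comodules of $H$ the
\emph{degree} of $H$. We prove that in characteristic zero every cosemisimple
Hopf algebra of finite degree is involutory (Theorem \ref{th:zero}). This
contains the theorem of Larson and Radford and that of Krajczok and So{\l}tan.
Because no bound on the dimension is imposed, the result can be applied to
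ultraproducts, and it then gives new cases of Kaplansky's conjecture. For each
$n$ there is a number $p(n)$ such that every semisimple Hopf algebra in
characteristic $p>p(n)$ whose simple modules have dimension at most $n$ is
involutory (Theorem \ref{th:p} and Corollary \ref{co:kap}). Here $\dim H$ is
arbitrary and may be divisible by $p$. We do not prove the conjecture in full:
for each $n$ finitely many characteristics remain, and our method gives no
explicit value for $p(n)$. In every characteristic other than $2$ we do show
that the order of $S$ is bounded in terms of the degree
(Theorem \ref{th:order}).

The main tool is a structure theorem. Isaacs and Passman \cite{ip} proved that
a group whose irreducible representations have bounded degree has an abelian
subgroup of bounded index; see Moore \cite{moo} for locally compact groups. In
Section \ref{se:ip} we prove an analogue for all cosemisimple Hopf algebras.
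If the degree is at most $n$, then the category of comodules is Morita
equivalent to a tensor category whose invertible objects have index bounded in
terms of $n$ (Theorem \ref{th:ip}). Section \ref{se:order} deduces that the
antipode has finite order. In Section \ref{se:square} we adapt the trace
argument of Larson and Radford, in the categorical form due to Etingof,
Nikshych and Ostrik \cite{eno}, to categories that are finite only modulo
their invertible objects.

\subsection{Preliminaries: Comodules and comodule algebras}
All fields are algebraically closed. Cosemisimplicity and (\ref{inv}) are
unaffected by field extension, so this is no loss provided that the degree is
computed over the algebraic closure. We use \cite{egno} as a reference for
tensor categories.

Let $H$ be a cosemisimple Hopf algebra over $k$ and let $\Cc$ be its category
of finite dimensional right comodules. Then $\Cc$ is a semisimple tensor
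category with a fiber functor, and every such category arises in this way. We
also speak of the degree of $\Cc$. We write $\one$ for the unit object,
$\Irr\Cc$ for the set of isomorphism classes of simple objects, and $\dim$ for
vector space dimension. The left and right duals of an object $V$ are
isomorphic, and $V^*$ stands for either when the choice does not matter.

An algebra $B$ in $\Cc$ is a finite dimensional comodule algebra. It is
\emph{connected} if $\dim\Hom(\one,B)=1$. It is \emph{separable} if its
multiplication splits as a morphism of $B$-bimodules in $\Cc$. Modules and
bimodules are taken inside $\Cc$ unless we say otherwise. We denote the
categories of right modules and of bimodules by $\Cc_B$ and ${}_B\Cc_B$. For
$M\in\Cc_B$, the $B$-linear endomorphisms of the vector space $M$ form an
algebra $E(M)$ in $\Cc$, and
\[
\Hom(V,E(M))=\Hom_B(V\ot M,M).
\]

Suppose that $B$ is connected and separable. Then $\Cc_B$ and ${}_B\Cc_B$ are
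semisimple and $B$ is a simple right module. Every simple module $M$ is a
summand of $V\ot B$ for some simple $V$. Hence, if $\Cc$ has degree at most
$n$,
\begin{equation}\label{bound}
\dim M\leq n\dim B .
\end{equation}
By adjunction $B$ is a summand of $V^*\ot M$, so every simple module is a
summand of $U\ot M$ for some $U\in\Cc$.

We need Ostrik's theorem \cite{ost} without the usual finiteness assumption.

\begin{lemma}\label{le:ostrik}
Let $\Mm$ be a semisimple left $\Cc$-module category and $W\in\Mm$. Assume
that every object of $\Mm$ is a summand of some $V\ot W$. Assume also that for
each $M\in\Mm$ the functor $V\mapsto\Hom(V\ot W,M)$ is represented by an
object $[W,M]$ of $\Cc$. Then $B=[W,W]$ is an algebra, and $M\mapsto[W,M]$ is
an equivalence of module categories $\Mm\to\Cc_B$ taking $W$ to $B$.
\end{lemma}
\begin{proof}
This module functor takes $V\ot W$ to $V\ot B$, and
\[
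\Hom(V\ot W,V'\ot W)=\Hom(V,V'\ot B)=\Hom_B(V\ot B,V'\ot B).
\]
So it identifies $\Mm$ with the category of projective $B$-modules. Every
$B$-module is the cokernel of a morphism between projective modules. Since
$\Mm$ is semisimple, this cokernel is again projective.
\end{proof}

\subsection{Preliminaries: Ultraproducts}
Let $\Cc_i$, $i\in I$, be categories as above, of degree at most $n$, over
fields $k_i$. Let $\omega$ be an ultrafilter on $I$; ``almost all'' refers to
$\omega$. The objects of the \emph{ultraproduct} are the families $(V_i)$ with
$\dim V_i$ bounded. Its morphism spaces are the ultraproducts of the spaces
$\Hom(V_i,V'_i)$, and all operations are componentwise.

The ultraproduct is a semisimple tensor category with a fiber functor over the
algebraically closed field $\prod k_i/\omega$. Its simple objects are the
families with almost all members simple. It is therefore the comodule category
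of a cosemisimple Hopf algebra of degree at most $n$. We use {\L}o\'s's
theorem freely. For instance, an algebra is separable, a module is simple, or
two algebras are isomorphic in the ultraproduct exactly when this holds for
almost all $i$.

Suppose that all the $\Cc_i$ equal $\Cc$. We then write $\Ch$ for the
ultraproduct and $K$ for its ground field. The constant families span the full
tensor subcategory $\Cc_K\subseteq\Ch$ obtained from $\Cc$ by extending
scalars. For $X\in\Ch$, let $X^\circ$ be the sum of the simple subobjects of
$X$ that lie in $\Cc_K$, and let $X^\perp$ be the sum of the other simple
subobjects. By Frobenius reciprocity,
\begin{equation}\label{circ}
(V\ot X\ot V')^\circ=V\ot X^\circ\ot V'\qquad\mbox{for }V,V'\in\Cc_K .
\end{equation}
Consequently, if $A$ is an algebra in $\Ch$, then $A^\circ$ is a subalgebra
and $A=A^\circ\oplus A^\perp$ as $A^\circ$-bimodules.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
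\section{An Isaacs--Passman theorem for cosemisimple Hopf algebras}
\label{se:ip}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the characteristic is arbitrary and $\Cc$ has degree at most
$n$. We will find the required Morita equivalence by taking the constant part
of $W\ot W^*$ for a sufficiently generic simple object $W$ of $\Ch$.

The first lemma is modelled on the projectivity theorems of Skryabin
\cite{skr} and of Coulembier, Stroi\'nski and Tubbenhauer \cite{cst}. The
bound on the degree replaces their finiteness hypotheses.

\begin{lemma}\label{le:ss}
Let $B$ be an algebra in $\Cc$ that is simple as a right module over itself.
Then all left and all right $B$-modules in $\Cc$ are projective.
\end{lemma}
\begin{proof}
Duality exchanges left and right modules, so it suffices to show that $\Cc_B$
is semisimple. This category has finite dimensional morphism spaces and enough
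projectives, so projective covers exist. Let $c(M)$ be the dimension of the
projective cover of $M$. If $P$ is projective then so is $V\ot P$. Hence
$c(V\ot M)\leq c(M)\dim V$.

Fix a module $N$. The ratio $c(U\ot N)/\dim U$ takes finitely many values as
$U$ runs through $\Irr\Cc$. Choose $U$ for which it is least. Decomposing
$V\ot U$ into simple objects, we get
\begin{equation}\label{cover}
c(V\ot U\ot N)\geq c(U\ot N)\dim V\qquad\mbox{for all }V\in\Cc .
\end{equation}
Let $P\to U\ot N$ be a projective cover, with kernel $L$. By (\ref{cover}),
$V\ot P\to V\ot U\ot N$ is also a projective cover. So $V\ot L$ lies in the
radical of $V\ot P$ for every $V$.

Suppose that $L\neq0$. Embed $P$ in a free module $V\ot B$. The adjoint
morphism $V^*\ot P\to B$ is nonzero on $V^*\ot L$. This is impossible, because
$B$ is simple. Hence $U\ot N$ is projective, and so is the summand $N$ of
$U^*\ot U\ot N$.
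\end{proof}

The next lemma is the standard rigidity argument; compare Gabriel \cite{gab}.

\begin{lemma}\label{le:rigid}
Up to isomorphism, only finitely many separable algebras in $\Cc$ have a given
underlying object $X$.
\end{lemma}
\begin{proof}
The associative multiplications on $X$ form a closed subscheme of
$\Hom(X\ot X,X)$, and the smooth group $\Aut(X)$ acts on it. The tangent space
at a multiplication is the space of Hochschild $2$-cocycles $X\ot X\to X$. The
differential of the orbit map has the coboundaries as its image. A separable
algebra is a projective bimodule, so its $2$-cocycles are coboundaries. Its
orbit is therefore open. A scheme of finite type contains only finitely many
disjoint nonempty open sets of this kind, since their union is quasi-compact.
\end{proof}

Now we choose the generic object. The argument is a form of the recurrence
property of minimal flows, as used for semigroups by Brown \cite{bro}.

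\begin{lemma}\label{le:generic}
There are an ultrapower $\Ch$ of $\Cc$, a simple object $W\in\Ch$ and an
object $T\in\Cc$ with the following property. For every $U\in\Cc$ and every
simple summand $M$ of $U\ot W$, the object $(M\ot M^*)^\circ$ embeds in $T$.
\end{lemma}
\begin{proof}
Put $I=\Irr\Cc$. For $V\in\Cc$ and $J\subseteq I$, let $VJ$ be the set of
simple summands of the objects $V\ot w$, $w\in J$. Then
$V'(VJ)=(V'\ot V)J$. Also $w'\in V\{w\}$ if and only if $w\in V^*\{w'\}$.

Consider the families of subsets of $I$ that do not contain $I$ and are closed
under subsets, finite unions and all the maps $J\mapsto VJ$. The family
$\{\emptyset\}$ is one of them. By Zorn's lemma there is a maximal one, $\Ii$.
Let $J\notin\Ii$. The subsets of the sets $J'\cup VJ$, with $J'\in\Ii$ and
$V\in\Cc$, form a strictly larger family with the same closure properties.
This family must contain $I$. Thus
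\begin{equation}\label{max}
J\notin\Ii\quad\Longrightarrow\quad I\setminus VJ\in\Ii
\ \mbox{ for some }V\in\Cc .
\end{equation}

For $X\in\Cc$, let $I_X$ be the set of $w\in I$ such that $X$ embeds in
$w\ot w^*$. We have $I_\one=I$, and $I_X=\emptyset$ if $\dim X>n^2$. Choose
$X$ of largest dimension with $I_X\notin\Ii$. By (\ref{max}) there is $V$ with
$I\setminus VI_X\in\Ii$. Let $\omega$ be an ultrafilter on $I$ containing the
complements of all members of $\Ii$. Let $W=(w)_{w\in I}\in\Ch$.

Let $M=(M_w)$ be a simple summand of $U\ot W$. For almost all $w$, the
condition $M_w\in J$ implies $w\in U^*J$. Therefore
\begin{equation}\label{avoid}
J\in\Ii\quad\Longrightarrow\quad M_w\notin J\ \mbox{ for almost all }w .
\end{equation}
In particular $M_w\in VI_X$ for almost all $w$. So $M$ is a summand of
$V\ot M'$, where $M'$ is simple and $M'_w\in I_X$ for almost all $w$. Then
$M'$ is a summand of $V^*\ot U\ot W$, and (\ref{avoid}) holds for $M'$ too.

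The object $(M'\ot M'^*)^\circ$ is isomorphic to a constant object $X'$
containing $X$. We have $M'_w\in I_{X'}$ for almost all $w$, so
$I_{X'}\notin\Ii$ by (\ref{avoid}). The choice of $X$ now gives $X'\cong X$.
By (\ref{circ}), $(M\ot M^*)^\circ$ embeds in $T=V\ot X\ot V^*$.
\end{proof}

\begin{proposition}\label{pr:B}
There is a connected separable algebra $B$ in $\Cc$, with $\dim B\leq n^2$,
such that the algebras $E(M)$, for $M$ simple in $\Cc_B$, fall into finitely
many isomorphism classes. If $\Cc$ is pivotal, then $B$ may be chosen to be a
symmetric Frobenius algebra.
\end{proposition}
\begin{proof}
Take $\Ch$, $W$ and $T$ as in Lemma \ref{le:generic}. Let $\Mm\subseteq\Ch$
consist of the summands of the objects $U\ot W$, $U\in\Cc$. This is a
semisimple $\Cc_K$-module category. It is generated by each of its simple
objects, and $[M,M']=(M'\ot M^*)^\circ$.

Let $M\in\Mm$ be simple. Put $A=M\ot M^*$ and $E=A^\circ$. We show that $E$ is
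separable. By Lemma \ref{le:ostrik}, $E$ is a simple right $E$-module in
$\Cc_K$, and hence in $\Ch$. By Lemma \ref{le:ss} applied to $\Ch$, the algebra
$A$ is projective as a left and as a right $E$-module. So the $E$-bimodule
$A\ot A$ is a summand of $E\ot A\ot A\ot E$, and is projective. The evaluation
$M^*\ot M\to\one$ splits, so $A$ is a bimodule summand of $A\ot A$. Finally,
$E$ is a bimodule summand of $A$. Thus $E$ is a projective $E$-bimodule, that
is, $E$ is separable.

Let $\widehat B=(W\ot W^*)^\circ$. This is a connected separable algebra of
dimension at most $n^2$, and $\Mm\simeq(\Cc_K)_{\widehat B}$. Its underlying
object is constant. So $\widehat B$ is given by a family of algebra structures
on one object of $\Cc$, almost all of them separable. By Lemma \ref{le:rigid},
almost all of them are isomorphic to a single algebra $B$ in $\Cc$. Hence
$\widehat B\cong B\ot K$.

If $N\in\Cc_B$ is simple, then $N\ot K$ is simple and corresponds to a simple
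$M\in\Mm$. We have $E(N)\ot K\cong(M\ot M^*)^\circ$. Separability is a linear
condition, so $E(N)$ is separable, and it embeds in $T$ as an object. There
are finitely many isomorphism classes of subobjects of $T$. The finiteness
assertion now follows from Lemma \ref{le:rigid}.

Suppose that $\Cc$ is pivotal. Then so is $\Ch$, and the pivotal evaluation
$W\ot W^*\to\one$ is a symmetric form on the algebra $W\ot W^*$. Its
restriction to $\widehat B$ is nonzero. The kernel of the associated pairing
is a proper right ideal of $\widehat B$, hence zero. So $\widehat B$ is a
symmetric Frobenius algebra. Since $\Hom(B,\one)$ is one dimensional, the form
is a multiple of one defined over $k$, and $B$ is symmetric Frobenius as well.
\end{proof}

For a connected separable algebra $B$, let $\Gamma(B)$ be the group of
isomorphism classes of invertible $B$-bimodules. It acts on the right, through
$\ot_B$, on the simple right modules and on the simple bimodules.

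\begin{theorem}\label{th:ip}
For every $n$ there is a number $r(n)$ with the following property. Let $H$ be
a cosemisimple Hopf algebra of degree at most $n$, over any algebraically
closed field. Then there is a connected separable $H$-comodule algebra $B$,
with $\dim B\leq n^2$, such that $\Gamma(B)$ has at most $r(n)$ orbits on
$\Irr\Cc_B$ and at most $n^5r(n)$ orbits on $\Irr{}_B\Cc_B$.
\end{theorem}
\begin{proof}
We first bound the number of isomorphism classes of algebras $E(M)$. Suppose
that there is no bound. Then for each $i\geq1$ there is a category $\Cc_i$ of
degree at most $n$ in which every connected separable algebra of dimension at
most $n^2$ gives more than $i$ classes.

Apply Proposition \ref{pr:B} to a nonprincipal ultraproduct of the $\Cc_i$. We
obtain an algebra $B=(B_i)$ with finitely many classes $E^1,\dots,E^r$, where
$E^j=(E^j_i)$. For almost all $i$ there is a simple $B_i$-module $M_i$ such
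that $E(M_i)$ is not isomorphic to any of $E^1_i,\dots,E^r_i$. By
(\ref{bound}), $M=(M_i)$ is a simple $B$-module. But $E(M)$ is not isomorphic
to any $E^j$, a contradiction. So there is a bound $r(n)$.

Now let $M$ and $M'$ be simple, with $E(M)\cong E(M')$. By Lemma
\ref{le:ostrik} there is an autoequivalence of the module category $\Cc_B$
taking $M$ to $M'$. Such an autoequivalence is of the form $-\ot_B\gamma$,
where $\gamma\in\Gamma(B)$ is the image of $B$. This proves the first bound.

Every simple bimodule is a summand of $B\ot M$ for some simple right module
$M$. By (\ref{bound}) we have $\dim(B\ot M)\leq n^5$. The second bound
follows.
\end{proof}

The last two paragraphs of this proof apply to any algebra $B$ as in
Proposition \ref{pr:B}. For such a $B$, therefore, $\Gamma(B)$ has finitely
many orbits on $\Irr{}_B\Cc_B$.

\begin{example}
Let $H=k[G]$ be the coordinate ring of a reductive group in characteristic
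zero, with an abelian normal subgroup $N$ of finite index. Take $B=k[G/N]$.
Then $\Cc_B$ is the category of representations of $N$. Its simple objects are
the characters of $N$, and they form one orbit under $\Gamma(B)$. Passing to
$B$-modules cannot be avoided. For $G=O(2)$, the category $\Cc$ itself has
infinitely many simple objects but only two invertible ones.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The order of the antipode}\label{se:order}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $H$ is cosemisimple of degree at most $n$, and the
characteristic is not $2$. We begin by recalling how the distinguished
grouplike element of $H^*$ produces a spherical category.

Let $\lambda$ be the integral with $\lambda(1)=1$. Let $\chi$ be the
generalized Nakayama automorphism, so that $\lambda(xy)=\lambda(\chi(y)x)$.
Let $\alpha=\va\circ\chi$ be the distinguished grouplike element of $H^*$; see
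\cite[Section 2]{bbt}. Let $u=(u_{ij})$ be the coefficient matrix of a simple
comodule. By Larson \cite{lar}, we have $S^2(u)=QuQ^{-1}$ for an invertible
scalar matrix $Q$. Moreover $\Tr Q$ and $\Tr Q^{-1}$ are nonzero, and
\[
\lambda(u_{ij}S(u_{kl}))=\frac{\delta_{il}Q_{kj}}{\Tr Q},\qquad
\lambda(S(u_{kl})u_{ij})=\frac{\delta_{kj}(Q^{-1})_{il}}{\Tr Q^{-1}} .
\]
Rescale $Q$ so that $\Tr Q=\Tr Q^{-1}$. This determines $Q$ up to sign. The
two formulas then give $\chi(u)=Q^{-1}uQ^{-1}$, so $\alpha^{-1}(u)=Q^2$.

\begin{definition}
The \emph{spherical cover} of the category of $H$-comodules has as objects the
pairs $(V,Q_V)$. Here $V$ is a finite dimensional comodule, with coefficient
matrix $u$, and $Q_V\in GL(V)$ satisfies
\[
S^2(u)=Q_VuQ_V^{-1}\qquad\mbox{and}\qquad Q_V^2=\alpha^{-1}(u).
\]
The morphisms are the comodule maps that commute with $Q$.
\end{definition}

This is the construction of \cite[Remark 3.1]{eno}. Since $\alpha$ is an
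algebra map, the cover is closed under tensor products and duals. Two choices
of $Q_V$ on the same comodule differ by a comodule involution. Hence the cover
is semisimple, and each simple comodule gives two simple objects. The maps
$Q_V\colon V\to V^{**}$ form a spherical structure, with categorical dimension
\[
d(V)=\Tr Q_V=\Tr Q_V^{-1}.
\]

\emph{From now on $\Cc$ denotes the spherical cover.} It has a fiber functor
and degree at most $n$, so Proposition \ref{pr:B} applies. We fix a symmetric
Frobenius algebra $B$ as in that proposition, and put $\Dd={}_B\Cc_B$.

We use the following standard facts about a connected separable symmetric
Frobenius algebra in a semisimple spherical category; see
\cite[Sections 3 and 5]{mug} and \cite[Section 3]{frs}. First, $d(B)\neq0$.
Second, $\Dd$ is a semisimple spherical tensor category under $\ot_B$. Third,
the dual of $Y\in\Dd$ has underlying object $Y^*$, and the categorical
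dimension of $Y$ in $\Dd$ is
\[
d_\Dd(Y)=d(Y)/d(B).
\]
We also put $\delta(Y)=\dim Y/\dim B$, so that $\delta(Y^*)=\delta(Y)$.

\begin{lemma}\label{le:dim}
For $M\in\Cc_B$ and $Y\in\Dd$,
\[
\dim(M\ot_BY)=\delta(Y)\dim M\qquad\mbox{and}\qquad
d(M\ot_BY)=d_\Dd(Y)\,d(M).
\]
In particular, $\delta$ is a ring homomorphism $K_0(\Dd)\to\mathbb{Q}$.
\end{lemma}
\begin{proof}
As an ordinary algebra $B$ is separable, hence semisimple. Let $z$ be one of
its central primitive idempotents. By (\ref{bound}), the ratio
$\dim(Mz)/\dim M$ takes finitely many values on simple modules. Choose $M$ for
which it is largest. The ratio for $V\ot M$ is the same as for $M$, and it is
a weighted average of the ratios for the simple summands of $V\ot M$. Every
simple module is such a summand for some $V$. So the ratio is constant.

It follows that $M^{\oplus\dim B}\cong B^{\oplus\dim M}$ as ordinary modules,
for every $M\in\Cc_B$. This gives the first formula. The second is the
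multiplicativity of $d_\Dd$, applied to the bimodules $B\ot M$ and $Y$.
\end{proof}

\begin{lemma}\label{le:gamma}
There is a subgroup $\Gamma$ of finite index in $\Gamma(B)$ such that, for all
$\gamma\in\Gamma$ and $Y\in\Dd$, we have $d_\Dd(\gamma)=1$ and the operators
$Q_{Y\ot_B\gamma}$ and $Q_Y$ are similar.
\end{lemma}
\begin{proof}
The ordinary semisimple algebra $B$ has finitely many invertible bimodules, up
to isomorphism. Since $\Dd$ is spherical, $d_\Dd$ maps $\Gamma(B)$ to
$\{\pm1\}$. Let $\Gamma$ consist of those $\gamma$ with $d_\Dd(\gamma)=1$ that
are isomorphic to $B$ as ordinary bimodules. This subgroup has finite index.

Let $\tau\colon B\to\one$ be the Frobenius form, normalized by $\tau(1)=1$.
For $M\in\Cc_B$, let $\rho(b)$ be the action of $b\in B$ on $M$. The map
$b\mapsto\Tr(Q_M^{-1}\rho(b))$ is the left partial trace of the action
$M\ot B\to M$. So it is a morphism $B\to\one$, and hence
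\begin{equation}\label{char}
\Tr(Q_M^{-1}\rho(b))=d(M)\tau(b).
\end{equation}

Let $\gamma\in\Gamma$, and identify it with $B$ as an ordinary bimodule. Both
actions of $B$ on $\gamma$ commute with $Q$. Therefore
$Q_\gamma^{-1}(x)=Q_B^{-1}(xz)$ for some central element $z\in B$. Apply
(\ref{char}) to $\gamma$ and to $B$. For all $b\in B$ we get
\[
d(\gamma)\tau(b)=\Tr(Q_\gamma^{-1}\rho(b))=\Tr(Q_B^{-1}\rho(bz))
=d(B)\tau(bz).
\]
Here $d(\gamma)=d(B)\neq0$, and $\tau$ is nondegenerate, so $z=1$. Thus
$Q_\gamma=Q_B$, and $y\mapsto y\ot1$ intertwines $Q_Y$ with
$Q_{Y\ot_B\gamma}$.
\end{proof}

\begin{proposition}\label{pr:finite}
There is $N\geq1$ such that $Q_V^N=1$ for all $V\in\Cc$.
\end{proposition}
\begin{proof}
The group $\Gamma$ has finitely many orbits on $\Irr\Dd$. By Lemma
\ref{le:gamma}, the eigenvalues of the operators $Q_Y$, $Y\in\Dd$, form a
finite set. Every $V\in\Cc$ embeds in the bimodule $B\ot V\ot B$. So the set
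of all eigenvalues of all the $Q_V$ is finite. It is closed under
multiplication, and hence consists of roots of unity.

Every $Q_V$ has Jordan blocks of size at most $n$. In characteristic $p$ the
unipotent part of $Q_V$ therefore has order dividing $p^n$. In characteristic
zero it is trivial, since the tensor powers of a nontrivial Jordan block
contain arbitrarily large blocks.
\end{proof}

\begin{theorem}\label{th:order}
For every $n$ there is $N(n)\geq1$ such that $S^{2N(n)}=\id_H$ for every
cosemisimple Hopf algebra $H$ of degree at most $n$ in characteristic
different from $2$.
\end{theorem}
\begin{proof}
By Proposition \ref{pr:finite}, the antipode of each such $H$ has finite
order. Suppose that there is no common bound. Then for each $i$ there is such
a Hopf algebra with a simple comodule $V_i$ whose coefficients are not all
fixed by $S^{2\cdot i!}$.

A nonprincipal ultraproduct of the comodule categories belongs to a
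cosemisimple Hopf algebra of degree at most $n$, in characteristic different
from $2$. Its antipode satisfies $S^{2N}=\id$ for some $N$. This says that the
canonical linear isomorphism from $V=(V_i)$ to its $2N$-fold dual is a
comodule map. The same is then true for almost all $V_i$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The square of the antipode}\label{se:square}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a fusion category in characteristic zero, the quotient of the global
dimension by the Frobenius--Perron dimension is an algebraic integer. It
follows that integral fusion categories are pseudo-unitary
\cite[Propositions 8.22 and 8.24]{eno}. We need the same conclusion when there
are infinitely many simple objects, but finitely many modulo invertible ones.

\begin{proposition}\label{pr:class}
Let $\Dd$ be a semisimple spherical tensor category in characteristic zero,
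with categorical dimension $d$. Let $\delta\colon K_0(\Dd)\to\mathbb{Q}$ be a
ring homomorphism that is positive on simple objects and satisfies
$\delta(Y^*)=\delta(Y)$. Suppose that a group $\Gamma$ of classes of
invertible objects, with $d=1$ on $\Gamma$, has finitely many orbits on
$\Irr\Dd$ under right multiplication. Then $d(Y)=\pm\delta(Y)$ for every
simple $Y$.
\end{proposition}
\begin{proof}
The hypotheses on $\delta$ give $\delta=1$ on $\Gamma$. Let $W_1,\dots,W_r$
represent the orbits, and let $g_i$ be the order of the stabilizer of $W_i$.
This is finite, because the stabilizer consists of summands of $W_i^*\ot W_i$.
Put
\[
t=\sum_i\frac{d(W_i)^2}{g_i},\qquad D=\sum_i\frac{\delta(W_i)^2}{g_i}.
\]
We will show that $t/D$ is an algebraic integer whose conjugates all lie in
$(0,1]$.

\emph{Step 1: the conjugates of $d$.} Let $\Nn$ be the quotient of
$\mathbb{Q}\ot K_0(\Dd)$ by the left ideal generated by the elements
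$\gamma-1$, $\gamma\in\Gamma$. It has the basis $W_1,\dots,W_r$. Each object
$V$ acts on it by a matrix with nonnegative integer entries. The functions $d$
and $\delta$ factor through $\Nn$, and they are eigenvectors of the transposed
matrix with eigenvalues $d(V)$ and $\delta(V)$. So $d(V)$ is an algebraic
integer. Since $\delta$ is a positive eigenvector, $\delta(V)$ is the spectral
radius of the matrix.

The form $\langle x,y\rangle=\sum_\gamma\dim\Hom(x\ot\gamma,y)$ on $\Nn$ is
positive definite, and $V^*$ acts as the adjoint of $V$. Let $\sigma$ embed
the algebraic numbers in $\mathbb{C}$. Then $\sigma\circ d$ is again a common
eigenvector, so $\sigma d(V^*)=\overline{\sigma d(V)}$. As $d(V^*)=d(V)$, we
conclude that
\begin{equation}\label{conj}
\sigma d(V)\in\mathbb{R}\qquad\mbox{and}\qquad|\sigma d(V)|\leq\delta(V).
\end{equation}
One of the $W_i$ lies in $\Gamma$. Hence $0<\sigma(t)\leq D$.

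\emph{Step 2: an idempotent.} For a simple object $Z$, let $\Sigma(Z)$ be the
space of natural transformations $Z\ot(-)\to(-)$. Thus
\[
\Sigma(Z)=\prod_{W\in\Irr\Dd}\Hom(Z\ot W,W).
\]
For $Y\in\Dd$ and $s\in\Sigma(Z)$, let $(T_Ys)_W$ be the right partial trace
over $Y$ of
\[
s_{W\ot Y}\colon Z\ot W\ot Y\to W\ot Y .
\]
Then $T_Y$ depends only on the class of $Y$ and is additive in $Y$. Also
$T_YT_{Y'}=T_{Y\ot Y'}$. So $K_0(\Dd)$ acts on $\Sigma(Z)$.

For $\gamma\in\Gamma$, the operator $T_\gamma$ carries the factor indexed by
$W\ot\gamma$ isomorphically onto the factor indexed by $W$. Hence an element
of the fixed space $\Sigma(Z)^\Gamma$ is determined by its components at the
$W_i$. In particular $\Sigma(Z)^\Gamma$ is finite dimensional, and it is zero
unless $Z$ is a summand of some $W_i\ot W_i^*$.

Put $R=\sum_i\delta(W_i)W_i/g_i$. The map $x\mapsto\sum_\gamma x\gamma$ embeds
$\Nn$ in the left $K_0(\Dd)$-module of formal sums of simple objects, and
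\begin{equation}\label{reg}
\sum_{\gamma\in\Gamma}R\gamma=\sum_{Y\in\Irr\Dd}\delta(Y)Y .
\end{equation}
By Frobenius reciprocity, left multiplication by $V$ multiplies the right hand
side by $\delta(V)$. So $VR=\delta(V)R$ in $\Nn$. It follows that $T_R$
preserves $\Sigma(Z)^\Gamma$, and that $T_R^2=DT_R$ on this space. If $m_Z$ is
the rank of $T_R$ on $\Sigma(Z)^\Gamma$, then
\begin{equation}\label{rank}
\Tr\big(T_R\mid\Sigma(Z)^\Gamma\big)=Dm_Z .
\end{equation}

\emph{Step 3: the trace.} Regard $\Hom(Z\ot W_i,W_i)$ as a subspace of
$\Sigma(Z)$, and let $\pi_i$ be the projection onto it. Define
\[
\iota_i\colon\Hom(Z\ot W_i,W_i)\to\Sigma(Z)^\Gamma,\qquad
\iota_i(x)=\frac1{g_i}\sum_{\gamma\in\Gamma}T_\gamma x .
\]
Each component of this sum is finite, and $\sum_i\iota_i\pi_i$ is the identity
of $\Sigma(Z)^\Gamma$. Let $T_Y^i$ be the restriction of $\pi_iT_Y$ to
$\Hom(Z\ot W_i,W_i)$. It vanishes for all but finitely many simple $Y$. By
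(\ref{reg}),
\begin{equation}\label{blocks}
\Tr\big(T_R\mid\Sigma(Z)^\Gamma\big)=\sum_i\Tr(\pi_iT_R\iota_i)
=\sum_i\frac1{g_i}\sum_{Y\in\Irr\Dd}\delta(Y)\Tr T_Y^i .
\end{equation}

Fix $i$ and a simple $Y$, and write $W=W_i$. Choose morphisms
$a_\mu\colon W\to W\ot Y$ and $b_\mu\colon W\ot Y\to W$ such that
$\sum_\mu a_\mu b_\mu$ is the projection onto the $W$-isotypic component.
Under the isomorphism $\Hom(Z\ot W,W)\cong\Hom(Z,W\ot W^*)$, the operator
$T^i_Y$ becomes composition with
\[
\phi_Y=\sum_\mu(\id_W\ot\,\mathrm{ev}\ot\id_{W^*})\circ(a_\mu\ot b_\mu^*)
\in\End(W\ot W^*),
\]
where $\mathrm{ev}\colon Y\ot Y^*\to\one$ is the pivotal evaluation. Therefore
$\sum_Zd(Z)\Tr T_Y^i$ is the categorical trace of $\phi_Y$.

Since $\Dd$ is spherical, this trace can be computed by closing $W$ on the
left and $W^*$ on the right. Closing $W$ turns $a_\mu$ into a morphism
$\one\to Y$. So the trace is zero if $Y\not\cong\one$. If $Y=\one$, then
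$\phi_Y$ is the identity and its trace is $d(W)^2$. Multiplying (\ref{rank})
and (\ref{blocks}) by $d(Z)$ and summing over $Z$, we obtain
\[
D\sum_Zm_Z\,d(Z)=t .
\]

Thus $t/D$ is an algebraic integer. By Step 1 all its conjugates lie in
$(0,1]$. Its norm is then an integer in $(0,1]$, so $t=D$. By (\ref{conj}),
this forces $d(W_i)=\pm\delta(W_i)$ for every $i$. Both $d$ and $\delta$ are
constant on the orbits of $\Gamma$, and the statement follows.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:zero}
Let $H$ be a cosemisimple Hopf algebra over a field of characteristic zero. If
the simple comodules of $H$ have bounded dimension, then $S^2=\id_H$.
\end{theorem}
\begin{proof}
We keep the notation of Section \ref{se:order}. By Lemmas \ref{le:dim} and
\ref{le:gamma}, Proposition \ref{pr:class} applies to $\Dd$, $\delta$ and
$\Gamma$. So for each simple bimodule $Y$ there is a sign $\epsilon(Y)$ with
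\[
d_\Dd(Y)=\epsilon(Y)\delta(Y).
\]
By Proposition \ref{pr:finite}, each $Q_V$ is diagonalizable and its
eigenvalues are $N$th roots of unity. We regard these as complex numbers.

We first show that $d(B)=\dim B$. For a nonzero $M\in\Cc_B$ put
$f(M)=d(M)/\dim M$. By Lemma \ref{le:dim}, for $Y$ simple,
\[
f(M\ot_BY)=\epsilon(Y)f(M).
\]
By (\ref{bound}), $f$ takes finitely many values on simple modules. Choose a
simple $M$ with $|f(M)|$ largest. The number $f(M\ot_BY)$ is a weighted
average of the values of $f$ on the simple summands of $M\ot_BY$. Hence
\begin{equation}\label{sign}
f(M')=\epsilon(Y)f(M)\quad\mbox{for every simple summand $M'$ of }M\ot_BY .
\end{equation}
The module $B$ is a summand of $M\ot M^*\ot B=M\ot_B(B\ot M^*\ot B)$. So
$|f(B)|=|f(M)|$, and we may take $M=B$.

Let $Y$ be a simple summand of the bimodule $B\ot B$. Then
$\Hom_\Cc(\one,Y)\neq0$, so $B$ is a summand of $Y$ as a right module. Since
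$f(B)\neq0$, equation (\ref{sign}) gives $\epsilon(Y)=1$. Therefore
\[
d(B)=d_\Dd(B\ot B)=\delta(B\ot B)=\dim B .
\]

Now let $Y$ be any simple bimodule. Then
\[
\Tr Q_Y=d(B)\,d_\Dd(Y)=\pm\dim Y .
\]
The eigenvalues of $Q_Y$ are roots of unity, so $Q_Y=\pm1$. Every simple
$V\in\Cc$ embeds in $B\ot V\ot B$, and hence in a simple bimodule. So
$Q_V=\pm1$ as well. Thus $S^2$ fixes the coefficients of every simple
comodule, and these coefficients span $H$.
\end{proof}

Together with the criteria of \cite{bbt}, this gives the Larson--Radford
theorem for co-Frobenius Hopf algebras of finite degree.

\begin{corollary}\label{co:cofrob}
Let $H$ be a co-Frobenius Hopf algebra of finite degree in characteristic
zero. The following are equivalent.
\begin{itemize}
\item[i)] $H$ is cosemisimple.
\item[ii)] $H$ is involutory.
\item[iii)] A nonzero left integral $\lambda\in H^*$ satisfies
$\lambda(xy)=\lambda(yx)$ for all $x,y\in H$.
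\item[iv)] Some left integral $\lambda\in H^*$ satisfies
$\lambda(h_2S(h_1))=\va(h)$ for all $h\in H$.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem \ref{th:zero} shows that i) implies ii). The converse holds for all
co-Frobenius Hopf algebras in characteristic zero, by \cite{dnt}. By
\cite[Proposition 3.3]{bbt}, conditions i) and ii) together are equivalent to
iv), and they imply iii). Finally, iii) implies ii) by
\cite[Corollary 2.6]{bbt}.
\end{proof}

We turn to positive characteristic.

\begin{theorem}\label{th:p}
For every $n$ there is a number $p(n)$ such that every cosemisimple Hopf
algebra of degree at most $n$, over a field of characteristic $p>p(n)$, is
involutory.
\end{theorem}
\begin{proof}
Suppose not. Then there are cosemisimple Hopf algebras $H_i$ of degree at most
$n$, in characteristics $p_i\to\infty$, that are not involutory. Choose a
simple $H_i$-comodule $V_i$ for which the canonical linear isomorphism
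$V_i\to V_i^{**}$ is not a comodule map.

A nonprincipal ultraproduct of the comodule categories belongs to a
cosemisimple Hopf algebra of degree at most $n$ in characteristic zero. This
Hopf algebra is involutory by Theorem \ref{th:zero}. So the canonical map
$V\to V^{**}$ is a comodule map for $V=(V_i)$. It is then a comodule map for
almost all $V_i$, a contradiction.
\end{proof}

\begin{corollary}\label{co:kap}
Let $H$ be a semisimple Hopf algebra over an algebraically closed field of
characteristic $p$. Suppose that the simple $H$-modules have dimension at most
$n$, and that $p>p(n)$. Then $S^2=\id_H$. Moreover, $H$ is cosemisimple if and
only if $p$ does not divide $\dim H$.
\end{corollary}
\begin{proof}
The Hopf algebra $H$ is finite dimensional, and $H^*$ is cosemisimple of
degree at most $n$. So $S^2=\id_H$ by Theorem \ref{th:p}. By \cite{eg}, a
finite dimensional Hopf algebra is semisimple and cosemisimple exactly when it
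is involutory and its dimension is nonzero in $k$. This gives the last
statement.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{th:zero} can be omitted. For $q$ not a root
of unity, $k[SL_q(2)]$ is cosemisimple, with one simple comodule of each
dimension, and its antipode has infinite order. The Taft algebras are
co-Frobenius of degree $1$, and their antipodes have arbitrarily large order.
\end{remark}

\begin{remark}
The ultraproduct in the proof of Theorem \ref{th:p} is in general infinite
dimensional, even when all the $H_i$ are finite dimensional. So Corollary
\ref{co:kap}, although it concerns finite dimensional Hopf algebras, uses
Theorem \ref{th:zero} in infinite dimension. The numbers $r(n)$, $N(n)$ and
$p(n)$ all come from ultraproduct arguments, and we have no explicit bounds
for them. For $2<p\leq p(n)$ we obtain only Theorem \ref{th:order}, and
Kaplansky's conjecture remains open for $p\leq p(n)$.
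\end{remark}

\end{document}
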